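\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Learn}{\textsc{Learn}}

\begin{document}

\title[Exogenous Block MDPs and Statistical Learning]{Exogenous Block MDPs and Statistical Learning: Quasi-Polynomial Sample Complexity without Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reinforcement learning, exogenous noise, block MDPs, look-ahead, error propagation, empirical processes, sample complexity.}

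\begin{abstract}
We show that every exogenous block Markov decision process with $S$ controlled states, $A$ actions, horizon $H$ and decoder class $\Phi$ can be learned to accuracy $\eps$, with confidence $1-\delta$, from
$(SH)^{O(\log H)}A\,\eps^{-2}\log(A|\Phi|/\delta)$
ordinary episodes. The controlled dynamics and the noise process are arbitrary, and no simulator is needed. To our knowledge this is the first bound for the general model that is not exponential in the horizon. The proof casts exploration as a recursion of statistical learning problems, as \citet{Egloff} did for optimal stopping, but recurses on the length of the look-ahead. Whether the exponent $\log H$ can be replaced by a constant remains open.
\end{abstract}

\maketitle

\section{Introduction}

An agent that acts on camera images or market data mostly sees things that it cannot influence and that do not affect its reward. The exogenous block Markov decision process (Ex-BMDP) of \citet{EfroniA} is the standard model of this situation. A controlled chain with $S$ states and an uncontrolled, temporally correlated process on an arbitrarily large space are observed together through an unknown encoding. The learner knows only a class $\Phi$ that contains a decoder of the controlled state. How many episodes does it need to find a nearly optimal policy?

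Polynomial bounds are known if the controlled chain is nearly deterministic \citep{EfroniA}, or if the learner may reset the system to any state it has seen \citep{MFR24}. For the general model with ordinary episodic access the question has remained open, and the best bound we know of is of order $A^H$. We prove that the problem is not exponentially hard: quasi-polynomially many episodes suffice, with no further assumption. We do not obtain a polynomial bound in $S$ and $H$.

The difficulty is error propagation. A slightly wrong decoder produces actions that depend on the noise. These actions correlate the controlled state with the noise, so the next learning task is trained on biased data and makes a larger error. Over $H$ dates the error can compound exponentially.

Our approach resembles the analysis of optimal stopping in \citet{Egloff}. There the problem is split into a recursion of learning tasks, each trained on cash flows that previously learned rules generate over a look-ahead window. A Lipschitz estimate at the optimal solution separates the error of a task into a sample error and an inherited error. This works because a stopping rule does not change the law of the underlying process. We obtain a similar feature by reweighting: a rule that steers the controlled chain nearly optimally yields weighted paths whose law is nearly independent of the rule and of the noise. From such paths on the two halves of a window we learn a rule for the whole window, with an error that is linear in the inherited one. The error then passes through $\log_2 H$ learning tasks instead of $H$.

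Section \ref{sec:background} surveys earlier work and fixes notation. Section \ref{sec:review} reviews the model and introduces steering rules. Section \ref{sec:learning} defines the algorithm. The main results are stated and discussed in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Algorithms for Block MDPs with Exogenous Noise}

Block MDPs can be learned with a number of episodes polynomial in the number of latent states, see \citet{Du} and \citet{MFR23}. For an Ex-BMDP that number includes all states of the noise, so these bounds are of no use. \citet{EfroniA} remove the dependence on the noise when the controlled chain is nearly deterministic. \citet{Lamb} and \citet{Levine} also work with deterministic controlled dynamics. \citet{EfroniB} allow stochastic dynamics, but require the controlled state to be a subset of the coordinates of the observation.

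\citet{Xie} show that an Ex-BMDP has coverability at most $SA$. Their learning guarantee needs a Bellman complete class of value functions, which a class of decoders does not provide. \citet{MFR24} obtain a polynomial bound for the general model with a local simulator, which can draw repeated transitions from the same observation, and leave the episodic case open. In that case one can play uniformly random actions and evaluate policies by importance sampling, as in \citet{KMN}, at a cost of order $A^H$. Exponential costs are unavoidable in some other models in which only the optimal value function is assumed to be representable, see \citet{WSG}.

\subsection{Probabilistic Tools}

We bound suprema of empirical processes by reducing them to finite maxima and applying Bernstein's inequality, see \citet[Chapter 2]{BLM}. If $Y,Y_1,\dots,Y_n$ are i.i.d.\ with values in $[0,b]$ and $E[Y^2]\le\varsigma^2$, then
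\begin{equation}\label{eq:bernstein}
\mathbb{P}\Big(\Big|\frac1n\sum_{i=1}^nY_i-E[Y]\Big|>x\Big)\le 2\exp\Big(-\frac{nx^2}{2\varsigma^2+2bx/3}\Big).
\end{equation}

\subsection{Basic Notations}

The sets $\cS$ and $\cA$ of states and actions have $S\ge2$ and $A\ge2$ elements. Functions on $\cS\times\cS$ are multiplied as matrices and compared entrywise, and $\mathbf 1$ is the vector of ones. We set $0/0=0$. The letter $C$ denotes absolute constants.

\section{Review of Exogenous Block MDPs}\label{sec:review}

\subsection{The Model}

An episode has dates $t=0,\dots,H$. Before it starts, an initial state $s_0\in\cS$ and an array
\[
\omega=\big(X_t(s)\big)_{0\le t\le H,\ s\in\cS}
\]
of potential observations are drawn from an arbitrary unknown joint law. At date $t$ the learner observes $x_t=X_t(s_t)$. If $t<H$, it then plays $a_t\in\cA$ and receives a reward $r_t\in[0,1]$. We impose two conditions.
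\begin{enumerate}
\item[$(\mathbf E_1)$] Given $\omega$ and the past, the law of $(r_t,s_{t+1})$ depends only on $(t,s_t,a_t)$. We write $P_t(\cdot\mid s_t,a_t)$ for the unknown law of $s_{t+1}$.
\item[$(\mathbf E_2)$] A known finite class $\Phi$ of measurable maps from observations to $\cS$ contains maps $\phi^*_0,\dots,\phi^*_H$ with $\phi_t^*(X_t(s))=s$ for all $t$ and $s$.
\end{enumerate}
In the usual definition there is an uncontrolled Markov chain $e_t$, and $x_t$ is drawn from a law $q_t(\cdot\mid s_t,e_t)$. This is the special case in which $X_t(s)$ is drawn from $q_t(\cdot\mid s,e_t)$ for every $s$. We do not need the noise to be Markov.

Episodes are independent and always start at date $0$. The value of a policy $\pi$ is $V(\pi)=E^\pi[\sum_t r_t]$. Given $\omega$, every policy acts as a randomized, history dependent policy for the finite MDP on $\cS$. Hence the optimal value $V^*$ over all policies equals the optimal value of that MDP.

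\subsection{Steering Rules}

For $t\le h$ let $\rho_{t,h}(s,m)$ be the largest probability with which the finite MDP can be brought from $s_t=s$ to $s_h=m$. Thus $\rho_{h,h}$ is the identity matrix, and for $t<h$
\begin{equation}\label{eq:dp}
\rho_{t,h}(s,m)=\max_a\rho_{t,h}(s,a,m),\qquad
\rho_{t,h}(s,a,m)=\sum_{s'}P_t(s'\mid s,a)\,\rho_{t+1,h}(s',m).
\end{equation}
The row sums of $\rho_{t,h}$ are at most $S$. For $t\le u\le h$ and every $s'\in\cS$,
\begin{equation}\label{eq:concat}
\rho_{t,u}(s,s')\,\rho_{u,h}(s',m)\le\rho_{t,h}(s,m)\le(\rho_{t,u}\,\rho_{u,h})(s,m).
\end{equation}
The left inequality follows by concatenating two policies, the right one by conditioning on $s_u$.

\begin{defn}
A \emph{steering rule} $\sigma$ for the window $[t,h]$ consists of a decoder $\psi\in\Phi$ and, for each label $z\in\cS$, a sequence $\pi^z=(\pi^z_u)_{t\le u<h}$ of maps from observations to actions. To \emph{execute} $\sigma$ is to draw $z$ uniformly, play $a_u=\pi^z_u(x_u)$ for $t\le u<h$, and record the \emph{weight} $S\cdot1_{\{\psi(x_h)=z\}}$.
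\end{defn}

Let $K^\sigma_\omega(s,m)$ be the expectation of the weight times $1_{\{s_h=m\}}$, given $\omega$ and $s_t=s$. Only the label $z=\psi(X_h(m))$ contributes, and it is determined by $\omega$ and $m$. Therefore
\begin{equation}\label{eq:K}
K_\omega^\sigma(s,m)=P^{\pi^{\psi(X_h(m))}}(s_h=m\mid\omega,\,s_t=s)\le\rho_{t,h}(s,m).
\end{equation}
This holds for every $\omega$, however wrong the decoder is. A \emph{roll-in} $\nu$ for date $t$ is any policy for the dates before $t$, and $E^\nu$ is the expectation over $(\omega,s_t)$ under $\nu$. We define the \emph{defect} of $\sigma$ under $\nu$ as
\begin{equation}\label{eq:defect}
\Delta(\sigma;\nu)=E^\nu\sum_{m}\big(\rho_{t,h}-K^\sigma_\omega\big)(s_t,m).
\end{equation}
Every term in this sum is nonnegative. A small defect therefore says that the weighted transition $K^\sigma_\omega$ is close in $L_1$ to the matrix $\rho_{t,h}$, which depends neither on $\sigma$ nor on $\omega$. It does not say that $\psi$ is close to $\phi_h^*$, and we never need to identify the true decoder.

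\section{Exploration as a Recursive Statistical Learning Problem}\label{sec:learning}

We define a procedure $\Learn(\nu,t,h,\eta)$ that aims at a steering rule for $[t,h]$ with defect at most $\eta\in(0,1)$ under $\nu$. A confidence parameter $\delta_0\in(0,1)$ is shared by all calls. Put
\begin{equation}\label{eq:param}
L=h-t,\qquad c=t+\lceil L/2\rceil,\qquad \xi=\frac{\eta}{22S^2H^2},\qquad \eta'=\frac{\xi}{10S^4},
\end{equation}
and
\begin{equation}\label{eq:n}
M=|\Phi|^9\,2^{S^7}A^{S^2},\qquad n=\Big\lceil\frac{12AS^9}{\xi^2}\log\frac{2H^2M}{\delta_0}\Big\rceil .
\end{equation}

\subsection{Weighted Sample Paths}\label{sec:paths}

Cutting $[t,h]$ at some given dates and at the midpoint $c$ produces a \emph{chain} of consecutive windows of positive length, its \emph{links}. If $L\ge2$, every link has length at most $\lceil L/2\rceil<L$. To \emph{train} a chain is to call $\Learn$ with accuracy $\eta'$ on its links from left to right. The roll-in for a link is $\nu$, followed by the execution of the rules already obtained for the earlier links, with their weights ignored.

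We perform two kinds of experiments. Each has its own chain and uses $n$ fresh episodes after the training.

\emph{First kind, for $t<u\le v<h$.} Cut at $u$ and $v$ and train the chain. In each episode follow $\nu$ and then execute the rules. Let $W$ be the product of the weights. For a function $f$ let $\hat I_{u,v}[f]$ be the sample mean of
\begin{equation}\label{eq:YI}
W\,f(x_u,x_v,x_h).
\end{equation}

\emph{Second kind, for $t<u\le v<h$ and for $u=v=t$.} Cut at $u$, $v$ and $v+1$ and train the chain. In each episode proceed as before, but on the link $[v,v+1]$ play a uniformly random action instead of its rule. Let $W$ be the product of the remaining weights. For a function $f$ and an $\cA$-valued function $\alpha$ let $\hat J^\alpha_{u,v}[f]$ be the sample mean of
\begin{equation}\label{eq:YJ}
A\,1_{\{a_v=\alpha(x_v,x_h)\}}\,W\,f(x_u,x_v,x_{v+1},x_h).
\end{equation}

The rule for $[v,v+1]$ serves only as part of the roll-in for training the later links. If $L=1$, there is just one experiment, of the second kind with $u=v=t$. In that case we skip the training, and $W=1$. This ends the recursion. In all cases there are at most $L^2$ experiments, each chain has at most five links, and $W\le S^4$.

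\subsection{Halving Look-Ahead Algorithm}

We use an approximation space, a class of decisions and a class of test functions:
\begin{align*}
\cH&=\{(x,y)\mapsto\theta(\phi(x),\psi(y))\mid\phi,\psi\in\Phi,\ \theta:\cS^2\to[0,1]\},\\
\cD&=\{(x,y)\mapsto\tau(\phi(x),\psi(y))\mid\phi,\psi\in\Phi,\ \tau:\cS^2\to\cA\},\\
\cW&=\{(x,x',y)\mapsto F(\chi_1(x),\chi_2(x),\chi_3(x'),\chi_4(y),\chi_5(y))\mid\chi_i\in\Phi,\ F:\cS^5\to[0,1]\}.
\end{align*}
Inside the brackets of $\hat I_{u,v}$ and $\hat J_{u,v}^\alpha$, a test function $w$ is evaluated at $(x_u,x_v,x_h)$, and a function $g_j\in\cH$ with date index $j$ is evaluated at $(x_j,x_h)$.

\begin{defn}\label{def:alg}
The procedure $\Learn(\nu,t,h,\eta)$ performs the experiments of Section \ref{sec:paths} and then takes two steps.

\emph{Step 1.} Set $g_h\equiv1$. Choose $g_{t+1},\dots,g_{h-1}\in\cH$ to minimize $\sum_{t<u<h}\hat I_{u,u}[g_u]$ subject to
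\begin{equation}\label{eq:constraint}
\hat J^\alpha_{u,v}[w\,g_{v+1}]\le\hat I_{u,v}[w\,g_v]+2\xi
\qquad(t<u\le v<h,\ w\in\cW,\ \alpha\in\cD).
\end{equation}
If the constraints are infeasible, take all $g_u\equiv1$.

\emph{Step 2.} Choose one decoder $\psi\in\Phi$ and, for $t\le u<h$, decoders $\phi_u\in\Phi$ and tables $\tau_u:\cS^2\to\cA$ to maximize
\begin{equation}\label{eq:erm}
\sum_{t\le u<h}\hat J^{\alpha_u}_{u,u}[g_{u+1}],\qquad \alpha_u(x,y)=\tau_u(\phi_u(x),\psi(y)).
\end{equation}
Return the steering rule with decoder $\psi$ and policies $\pi^z_u(x)=\tau_u(\phi_u(x),z)$.
\end{defn}

The minimum in Step 1 is attained, because there are finitely many decoders and the constraints define a compact set of tables $\theta$. For $L=1$ this step is empty.

\subsection{Relation to Earlier Algorithms}

As in the dynamic look-ahead algorithm of \citet{Egloff}, which generalizes \citet{LS}, every task is trained on paths continued by rules from earlier tasks. Our Proposition \ref{prop:decomp} and Lemma \ref{lem:lipschitz} play the roles of his error decomposition and his Lipschitz estimate at the continuation value.

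Several ingredients are borrowed. Choosing an action from the current observation and the label of a later one is the multi-step inverse kinematics idea of \citet{EfroniA}, \citet{Lamb} and \citet{MFR23}. The inequality in \eqref{eq:K} is the observation behind the coverability bound of \citet{Xie}. Step 1 follows the linear programming approach of \citet{dFVR}, with the Bellman inequalities imposed against test functions in the spirit of \citet{ZW}. Recursion on a midpoint goes back to \citet{Savitch}. What we add is the use of nearly optimal steering to remove the dependence on the noise from the data, and a proof that optimal steering can be relearned from such data with only a linear loss.

\section{Main Results}\label{sec:main}

\subsection{Error Estimate and Sample Complexity}

Throughout, $k=\lceil\log_2H\rceil$. The first result concerns steering and does not involve rewards.

\begin{thm}\label{thm:steer}
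Assume $(\mathbf E_1)$ and $(\mathbf E_2)$. Let $0\le t<h\le H$, let $\nu$ be a roll-in for date $t$, and let $\eta,\delta\in(0,1)$. Set $\delta_0=\delta/(2(5H^2)^k)$. Then $\Learn(\nu,t,h,\eta)$ uses at most
\begin{equation}\label{eq:steerbound}
(CS^{12}H^6)^{k+1}\,S^{16}H\;\frac{A\log(A|\Phi|/\delta)}{\eta^2}
\end{equation}
episodes. With probability at least $1-\delta$ it returns a steering rule $\sigma$ with $\Delta(\sigma;\nu)\le\eta$.
\end{thm}

\begin{proof} See Section \ref{sec:proofmain}. \end{proof}

The $S$ policies of such a rule explore everything that any policy can reach.

\begin{cor}\label{cor:cover}
Let $\sigma$ be a steering rule for $[0,h]$ with defect at most $\eta$. For every policy $\pi$ and every measurable set $B$ of observations,
\[
P^\pi(x_h\in B)\le\sum_{z\in\cS}P^{\pi^z}(x_h\in B)+\eta .
\]
\end{cor}

\begin{proof}
Conditioning on $(\omega,s_0)$ bounds the left side by $E\sum_m\rho_{0,h}(s_0,m)1_{\{X_h(m)\in B\}}$. Replacing $\rho_{0,h}$ by $K^\sigma_\omega$ costs at most $\eta$. By \eqref{eq:K} the resulting expression equals $\sum_zP^{\pi^z}(x_h\in B,\ \psi(x_h)=z)$.
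\end{proof}

The second result bounds the sample complexity of reinforcement learning in the general model.

\begin{thm}\label{thm:main}
For $\eps,\delta\in(0,1)$ there is an algorithm with the following property. In every model that satisfies $(\mathbf E_1)$ and $(\mathbf E_2)$ it uses at most
\begin{equation}\label{eq:mainbound}
(CS^{12}H^6)^{\lceil\log_2H\rceil+3}\;\frac{A\log(A|\Phi|/\delta)}{\eps^2}
\end{equation}
episodes. With probability at least $1-\delta$ it returns a deterministic Markov policy $\hat\pi$ with $V(\hat\pi)\ge V^*-\eps$.
\end{thm}

\begin{proof} See Section \ref{sec:proofreward}. \end{proof}

\subsection{Discussion and Remarks}

The bound \eqref{eq:mainbound} does not depend on the size, the mixing time or the memory of the noise. It needs no lower bound on the probability of reaching a state and no separation between states. The factor $A\eps^{-2}\log(1/\delta)$ is necessary already for multi-armed bandits, see \citet{MT}. Theorem \ref{thm:main} excludes every lower bound of the form $\exp(H^{\gamma})$, $\gamma>0$, for families of Ex-BMDPs in which $S$, $A$, $\log|\Phi|$ and $1/\eps$ are polynomial in $H$. In particular, resets cannot give an exponential saving in this model.

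It matters that the inherited error enters Proposition \ref{prop:decomp} linearly. A square root at each of the $k$ levels would make the exponent of $1/\eps$ proportional to $H$. This is the reason for the inequality constraints in Step 1: they give a one-sided $L_1$ estimate, and minimization supplies the other side at no extra order.

Two limitations remain. First, each level loses a factor polynomial in $S$ and $H$, so the result is quasi-polynomial. We have neither a polynomial upper bound nor a superpolynomial lower bound. Second, the result is statistical. The two steps search over tuples of decoders, and we make no claim about efficient computation.

\section{Proofs}\label{sec:proofs}

We first analyze a single call $\Learn(\nu,t,h,\eta)$. Section \ref{sec:decomp} bounds its defect by the distance of the sample means from certain ideal expectations. Sections \ref{sec:propagation} and \ref{sec:sample} bound the inherited part and the sampling part of this distance. The recursion is then solved in Section \ref{sec:proofmain}.

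\subsection{Error Decomposition}\label{sec:decomp}

For $t\le u\le v\le h$ let
\[
\Gamma_{u,v}=\begin{cases}\rho_{u,c}\,\rho_{c,v},&u<c<v,\\ \rho_{u,v},&\text{otherwise.}\end{cases}
\]
If $u$ and $v$ are consecutive among $t$, $h$ and the prescribed cutting dates, this is the product of the matrices $\rho$ over the links between them. By \eqref{eq:concat},
\begin{equation}\label{eq:Gamma}
\rho_{u,v}\le\Gamma_{u,v},\qquad \Gamma_{t,u}\,\rho_{u,u+1}\le S^2\,\Gamma_{t,u+1}.
\end{equation}
For the second inequality, note that each entry on the left is a sum of at most $S^2$ products, and each product is at most the corresponding entry of $\rho_{t,u+1}$.

The ideal expectations are those we would obtain from rules without defect:
\begin{align}
I_{u,v}[f]&=E^\nu\sum_{s,s',m}\Gamma_{t,u}(s_t,s)\,\Gamma_{u,v}(s,s')\,\Gamma_{v,h}(s',m)\,f,\label{eq:I}\\
J^\alpha_{u,v}[f]&=E^\nu\sum_{s,s',s'',m}\Gamma_{t,u}(s_t,s)\,\Gamma_{u,v}(s,s')\,P_v(s''\mid s',\alpha)\,\Gamma_{v+1,h}(s'',m)\,f.\label{eq:J}
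\end{align}
Here $f$ and $\alpha$ are evaluated at
\[
x_u=X_u(s),\qquad x_v=X_v(s'),\qquad x_{v+1}=X_{v+1}(s''),\qquad x_h=X_h(m).
\]

We call the experiments \emph{accurate} if, for all pairs $(u,v)$ for which they are performed,
\begin{equation}\label{eq:accurate}
\big|(\hat I_{u,v}-I_{u,v})[w\,g_v]\big|\le\xi,\qquad
\big|(\hat J^\alpha_{u,v}-J^\alpha_{u,v})[w\,g_{v+1}]\big|\le\xi
\end{equation}
for all $w\in\cW$, $g_v,g_{v+1}\in\cH$ and $\alpha\in\cD$. Both $\cW$ and $\cH$ contain the constant $1$.

\begin{prop}\label{prop:decomp}
If the experiments are accurate, the rule $\sigma$ returned by the call satisfies
\[
\Delta(\sigma;\nu)\le22S^2L^2\xi\le\eta .
\]
\end{prop}

The proof needs two lemmas. Let $a_u^*(s,m)$ be a maximizer of $\rho_{u,h}(s,\cdot,m)$ and put $\alpha^*_u(x,y)=a^*_u(\phi_u^*(x),\phi_h^*(y))$. The functions that Step 1 estimates are $g_h^*\equiv1$ and
\[
g_u^*(x,y)=\frac{\rho_{u,h}(\phi_u^*(x),\phi^*_h(y))}{\Gamma_{u,h}(\phi_u^*(x),\phi^*_h(y))},\qquad t<u<h .
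\]
We have $\alpha_u^*\in\cD$. By \eqref{eq:Gamma} we also have $g_u^*\in\cH$, and
\begin{equation}\label{eq:gstar}
\Gamma_{u,h}(s,m)\,g_u^*(X_u(s),X_h(m))=\rho_{u,h}(s,m),\qquad t<u\le h .
\end{equation}

\begin{lem}\label{lem:value}
If the experiments are accurate, the result of Step 1 satisfies
\[
\sum_{t<u<h}I_{u,u}\big[|g_u-g_u^*|\big]\le10L^2\xi .
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:gstar} into \eqref{eq:I} and \eqref{eq:J}. Since $w$ and $\alpha$ do not depend on $s''$, the recursion \eqref{eq:dp} gives
\[
I_{u,v}[w\,g_v^*]-J^\alpha_{u,v}[w\,g^*_{v+1}]
=E^\nu\sum_{s,s',m}\Gamma_{t,u}(s_t,s)\,\Gamma_{u,v}(s,s')\,w\,\big(\rho_{v,h}(s',m)-\rho_{v,h}(s',\alpha,m)\big)\ge0 .
\]
By \eqref{eq:accurate}, $g^*$ satisfies the constraints \eqref{eq:constraint}. Hence the minimizer $g$ exists, and a second use of \eqref{eq:accurate} yields
\begin{equation}\label{eq:upper}
\sum_{t<u<h}I_{u,u}[g_u-g_u^*]\le2L\xi
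\end{equation}
and, for all $t<u\le v<h$, $w\in\cW$ and $\alpha\in\cD$,
\begin{equation}\label{eq:super}
J^\alpha_{u,v}[w\,g_{v+1}]\le I_{u,v}[w\,g_v]+4\xi .
\end{equation}

We now show that $g$ cannot lie far below $g^*$. Fix $u$ with $t<u<h$ and let
\[
\iota(x,y)=1_{\{g_u(x,y)<g_u^*(x,y)\}}.
\]
This function depends on two labels of $x$ and two labels of $y$, among them $\phi_u^*(x)$ and $\phi_h^*(y)$. For $u\le v\le h$ let $d_v(s,m,s')$ be the probability that the finite MDP, started at $s_u=s$ and controlled by the maps $a^*_j(\cdot,m)$, is in $s'$ at date $v$. Then
\[
d_v(s,m,s')\le\rho_{u,v}(s,s')\le\Gamma_{u,v}(s,s').
\]
Consequently the function
\[
w_v(x,x',y)=\iota(x,y)\,\frac{d_v(\phi_u^*(x),\phi^*_h(y),\phi_v^*(x'))}{\Gamma_{u,v}(\phi_u^*(x),\phi_v^*(x'))}
\]
belongs to $\cW$. For $u\le v\le h$ define
\[
b_v=E^\nu\sum_{s,s',m}\Gamma_{t,u}(s_t,s)\,\iota(X_u(s),X_h(m))\,d_v(s,m,s')\,\Gamma_{v,h}(s',m)\,g_v(X_v(s'),X_h(m)).
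\]
For $v<h$ we have $I_{u,v}[w_v\,g_v]=b_v$. Because
\[
\sum_{s'}d_v(s,m,s')\,P_v(s''\mid s',a_v^*(s',m))=d_{v+1}(s,m,s''),
\]
we also have $J^{\alpha_v^*}_{u,v}[w_v\,g_{v+1}]=b_{v+1}$. Thus \eqref{eq:super} gives $b_{v+1}\le b_v+4\xi$, and so $b_h-b_u\le4L\xi$.

At the left end, $d_u(s,m,s')=1_{\{s=s'\}}$ gives $b_u=I_{u,u}[\iota\,g_u]$. At the right end, $\Gamma_{h,h}$ is the identity, $g_h\equiv1$ and $d_h(s,m,m)=\rho_{u,h}(s,m)$. By \eqref{eq:gstar} this gives $b_h=I_{u,u}[\iota\,g_u^*]$. Therefore
\begin{equation}\label{eq:lower}
I_{u,u}\big[(g_u^*-g_u)_+\big]\le4L\xi .
\end{equation}
Finally $|g_u-g_u^*|=(g_u-g_u^*)+2(g_u^*-g_u)_+$. By \eqref{eq:upper} and \eqref{eq:lower} the sum in the lemma is at most $2L\xi+8L^2\xi$.
\end{proof}

The next lemma compares a rule with the optimal one under a measure that depends on neither. Its first step is the performance difference identity of \citet{KL}.

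\begin{lem}\label{lem:lipschitz}
Let $\sigma$ and $(\alpha_u)$ be related as in Step 2. Then
\[
\Delta(\sigma;\nu)\le\sum_{t\le u<h}\Big(J^{\alpha_u^*}_{u,u}[g^*_{u+1}]-J^{\alpha_u}_{u,u}[g^*_{u+1}]\Big).
\]
\end{lem}

\begin{proof}
Fix $\omega$, $s_t$ and $m$. In state $s$ at date $u$ the policy $\pi^{\psi(X_h(m))}$ plays $\alpha_u(X_u(s),X_h(m))$. Let $p_u(s)$ be the probability that it visits $s$ at date $u$, and put
\[
\ell_u(s,m)=\rho_{u,h}(s,m)-\rho_{u,h}\big(s,\alpha_u(X_u(s),X_h(m)),m\big)\ge0 .
\]
Telescoping the expectation of $\rho_{u,h}(s_u,m)$ from $u=t$ to $u=h$ and using \eqref{eq:K}, we obtain
\[
(\rho_{t,h}-K_\omega^\sigma)(s_t,m)=\sum_{t\le u<h}\sum_sp_u(s)\,\ell_u(s,m)\le\sum_{t\le u<h}\sum_s\Gamma_{t,u}(s_t,s)\,\ell_u(s,m),
\]
since $p_u(s)\le\rho_{t,u}(s_t,s)\le\Gamma_{t,u}(s_t,s)$. Sum over $m$ and apply $E^\nu$. By \eqref{eq:J}, \eqref{eq:gstar} and \eqref{eq:dp}, the term with index $u$ on the right becomes $J^{\alpha_u^*}_{u,u}[g^*_{u+1}]-J^{\alpha_u}_{u,u}[g^*_{u+1}]$.
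\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
The decisions $\alpha_u^*$ all use the decoder $\phi_h^*$ for their second argument, so they are admissible in Step 2. The optimality of $(\alpha_u)$ and \eqref{eq:accurate} give
\begin{equation}\label{eq:ermgap}
\sum_{t\le u<h}\Big(J^{\alpha_u^*}_{u,u}[g_{u+1}]-J^{\alpha_u}_{u,u}[g_{u+1}]\Big)\le2L\xi .
\end{equation}
For every action $a$ we have $P_u(s''\mid s,a)\le\rho_{u,u+1}(s,s'')$. With the second inequality in \eqref{eq:Gamma} this shows that, for all $\alpha\in\cD$ and $u+1<h$,
\[
\big|J^\alpha_{u,u}[g_{u+1}-g^*_{u+1}]\big|\le S^2\,I_{u+1,u+1}\big[|g_{u+1}-g_{u+1}^*|\big].
\]
For $u+1=h$ the left side vanishes. By Lemma \ref{lem:value}, replacing $g$ by $g^*$ in \eqref{eq:ermgap} therefore costs at most $20S^2L^2\xi$. Lemma \ref{lem:lipschitz} completes the proof.
\end{proof}

\subsection{Error Propagation}\label{sec:propagation}

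In this and the next section we condition on everything that happened before the $n$ episodes of a given experiment. The trained rules are then fixed, and the episodes are i.i.d.

\begin{lem}\label{lem:bias}
Let $f$ take values in $[0,1]$, and let $Y$ be the variable \eqref{eq:YI} or \eqref{eq:YJ}. Then
\begin{equation}\label{eq:moments}
0\le Y\le AS^4,\qquad E[Y^2]\le AS^9 .
\end{equation}
If every trained rule of the chain has defect at most $\eta'$ under the roll-in with which it was trained, then $E[Y]$ differs from $I_{u,v}[f]$, respectively $J^\alpha_{u,v}[f]$, by at most $\xi/2$.
\end{lem}

\begin{proof}
If $L=1$, then $E[Y]=J^\alpha_{t,t}[f]\le S$ and $Y\le A$, and there is nothing more to prove. Let $L\ge2$, and let the chain have $r\le5$ links. For link $i$ write $R_i$ for its matrix $\rho$ and $K_i$ for the matrix $K^\sigma_\omega$ of its rule. By \eqref{eq:K}, $0\le K_i\le R_i$. The total missing mass is
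\begin{align*}
D&=E^\nu\big[(R_1\cdots R_r-K_1\cdots K_r)\mathbf 1\big](s_t)\\
&=\sum_{i=1}^rE^\nu\big[K_1\cdots K_{i-1}(R_i-K_i)R_{i+1}\cdots R_r\mathbf 1\big](s_t).
\end{align*}
In the term with index $i$ we have $R_{i+1}\cdots R_r\mathbf 1\le S^{r-i}\mathbf 1$. Applying $K_1\cdots K_{i-1}$ and $E^\nu$ is the same as taking an expectation under the roll-in of link $i$ with a weight of at most $S^{i-1}$. The term is therefore at most $S^{r-1}$ times the defect of rule $i$. Under the hypothesis of the lemma,
\begin{equation}\label{eq:D}
D\le5S^4\eta'=\xi/2 .
\end{equation}

Each rule draws a fresh label and uses only observations from its own link. Given $\omega$ and the state at the start of a link, its execution is thus independent of the past. Hence $E[Y]$ is given by \eqref{eq:I} or \eqref{eq:J}, with $K_i$ in place of $R_i$ on every link on which a rule is executed. In the second kind of experiment, the factor $A$ cancels the probability $1/A$ of drawing the action prescribed by $\alpha$.

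Expand these expressions as sums over the states at the ends of all links, and read the following products entrywise along such a sequence of states. For the first kind, the ideal expectation minus $E[Y]$ is $E^\nu$ of the sum of
\[
\Big(\prod_iR_i-\prod_iK_i\Big)f,
\]
which lies in $[0,D]$. For the second kind let $j$ be the link $[v,v+1]$. The summands are now
\[
\Big(\prod_{i\ne j}R_i-\prod_{i\ne j}K_i\Big)P_v(s''\mid s',\alpha)\,f .
\]
They are nonnegative. Since $P_v(s''\mid s',\alpha)\le R_j$ and $K_j\le R_j$, they are at most $\prod_iR_i-\prod_iK_i$. So the difference again lies in $[0,D]$, and \eqref{eq:D} proves the second claim.

Without any hypothesis on the defects, the same expansion gives
\[
E[Y]\le E^\nu[R_1\cdots R_r\mathbf 1](s_t)\le S^5 .
\]
Together with $W\le S^4$ this proves \eqref{eq:moments}.
\end{proof}

\subsection{Sample Error Bounds}\label{sec:sample}

\begin{lem}\label{lem:sample}
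With probability at least $1-\delta_0$, all sample means that occur in \eqref{eq:accurate} are within $\xi/2$ of the corresponding expectations $E[Y]$.
\end{lem}

\begin{proof}
Consider one experiment. A product $w\,g_v$ or $w\,g_{v+1}$ is a $[0,1]$-valued function of seven labels, five from $w$ and two from the other factor. Fix the seven decoders and, for the second kind, the decision $\alpha$. The deviation of the sample mean from its expectation is then a linear function of a table in $[0,1]^{\cS^7}$. Its absolute value is therefore largest at one of the $2^{S^7}$ vertices of this cube. Since $|\cD|\le|\Phi|^2A^{S^2}$, it suffices to control $M$ variables $Y$, with $M$ as in \eqref{eq:n}.

By \eqref{eq:bernstein} and \eqref{eq:moments}, each of them deviates by more than $\xi/2$ with probability at most
\[
2\exp\Big(-\frac{n\xi^2}{12AS^9}\Big)\le\frac{\delta_0}{H^2M}.
\]
A union bound over these variables and the at most $H^2$ experiments proves the lemma.
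\end{proof}

\subsection{Proof of Theorem \ref{thm:steer}}\label{sec:proofmain}

A call makes at most $5H^2$ recursive calls. A call at depth $j$ has a window of length at most $2^{k-j}$, and a call with a window of length one makes no recursive calls. The total number of calls is thus at most
\[
\sum_{j=0}^k(5H^2)^j\le2(5H^2)^k .
\]
The roll-in of a call may depend on earlier episodes, but Lemma \ref{lem:sample} holds conditionally on them. By the choice of $\delta_0$, its conclusion holds for all calls simultaneously with probability at least $1-\delta$.

On this event every call attains its prescribed accuracy, by induction on the length of its window. Indeed, its recursive calls, if there are any, return rules with defect at most $\eta'$. Lemmas \ref{lem:bias} and \ref{lem:sample} then show that its experiments are accurate, and Proposition \ref{prop:decomp} applies.

It remains to count episodes. By \eqref{eq:param}, the accuracy parameter is divided by $220S^6H^2$ from one depth to the next. Every call therefore has
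\[
\xi\ge\frac{\eta}{(220S^6H^2)^{k+1}},
\]
where $\eta$ is the accuracy of the initial call. Moreover
\[
\log(2H^2M/\delta_0)\le CS^7H\log(A|\Phi|/\delta).
\]
Each call uses at most $H^2n$ episodes of its own. The total is at most
\[
C\,(5H^2)^kH^2\cdot AS^9\,\frac{(220S^6H^2)^{2k+2}}{\eta^2}\cdot S^7H\log(A|\Phi|/\delta),
\]
which is bounded by \eqref{eq:steerbound}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofreward}

We turn the reward into the probability of reaching one state. Add two absorbing states $\top$ and $\bot$. Each emits its own new observation symbol, and we extend every decoder so that it maps these symbols to the corresponding states.

Suppose that the process has not been absorbed by date $t$. After playing $a_t$ and receiving $r_t$, absorb it with probability $1/(H-t)$. If it is absorbed, let the next state be $\top$ with probability $r_t$ and $\bot$ otherwise. The learner can simulate an episode of this model from one episode of the original model. The new model has $S+2$ states and satisfies $(\mathbf E_1)$ and $(\mathbf E_2)$.

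The step at which absorption occurs is uniform on $\{0,\dots,H-1\}$ and independent of the original trajectory. Every Markov policy $\pi$ therefore satisfies
\[
P^\pi(s_H=\top)=V(\pi)/H .
\]
Maximizing over Markov policies of the finite MDP gives $E[\rho_{0,H}(s_0,\top)]=V^*/H$.

Apply Theorem \ref{thm:steer} to the new model, with the window $[0,H]$, the empty roll-in and $\eta=\eps/H$. Let $z$ be the label that the decoder of the resulting rule $\sigma$ assigns to the symbol of $\top$, and put $\hat\pi=\pi^z$. All terms in \eqref{eq:defect} are nonnegative, so we may keep only the term $m=\top$. By \eqref{eq:K}, with probability at least $1-\delta$,
\[
\frac{V^*-V(\hat\pi)}{H}=E\big[(\rho_{0,H}-K^\sigma_\omega)(s_0,\top)\big]\le\frac\eps H .
\]
Since $S+2\le2S$ and $S^{16}H^3\le(S^{12}H^6)^2$, the bound \eqref{eq:steerbound} implies \eqref{eq:mainbound}. \qed

\begin{thebibliography}{99}

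\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[de~Farias and Van~Roy(2003)]{dFVR}
de Farias, D. P. and Van Roy, B. (2003). The linear programming approach to approximate dynamic programming. \emph{Oper. Res.} 51, 850--865.

\bibitem[Du et~al.(2019)]{Du}
Du, S., Krishnamurthy, A., Jiang, N., Agarwal, A., Dud\'ik, M. and Langford, J. (2019). Provably efficient RL with rich observations via latent state decoding. \emph{ICML}.

\bibitem[Efroni et~al.(2022a)]{EfroniA}
Efroni, Y., Misra, D., Krishnamurthy, A., Agarwal, A. and Langford, J. (2022a). Provably filtering exogenous distractors using multistep inverse dynamics. \emph{ICLR}.

\bibitem[Efroni et~al.(2022b)]{EfroniB}
Efroni, Y., Foster, D. J., Misra, D., Krishnamurthy, A. and Langford, J. (2022b). Sample-efficient reinforcement learning in the presence of exogenous information. \emph{COLT}.

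\bibitem[Egloff(2005)]{Egloff}
Egloff, D. (2005). Monte Carlo algorithms for optimal stopping and statistical learning. \emph{Ann. Appl. Probab.} 15, 1396--1432. Preprint, arXiv, August 2004.

\bibitem[Kakade and Langford(2002)]{KL}
Kakade, S. and Langford, J. (2002). Approximately optimal approximate reinforcement learning. \emph{ICML}.

\bibitem[Kearns et~al.(1999)]{KMN}
Kearns, M., Mansour, Y. and Ng, A. Y. (1999). Approximate planning in large POMDPs via reusable trajectories. \emph{NIPS}.

\bibitem[Lamb et~al.(2023)]{Lamb}
Lamb, A., Islam, R., Efroni, Y. et al. (2023). Guaranteed discovery of control-endogenous latent states with multi-step inverse models. \emph{Trans. Mach. Learn. Res.}

\bibitem[Levine et~al.(2025)]{Levine}
Levine, A., Stone, P. and Zhang, A. (2025). Learning a fast mixing exogenous block MDP using a single trajectory. \emph{ICLR}.

\bibitem[Longstaff and Schwartz(2001)]{LS}
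Longstaff, F. A. and Schwartz, E. S. (2001). Valuing American options by simulation: a simple least-squares approach. \emph{Rev. Financ. Stud.} 14, 113--147.

\bibitem[Mannor and Tsitsiklis(2004)]{MT}
Mannor, S. and Tsitsiklis, J. N. (2004). The sample complexity of exploration in the multi-armed bandit problem. \emph{J. Mach. Learn. Res.} 5, 623--648.

\bibitem[Mhammedi et~al.(2023)]{MFR23}
Mhammedi, Z., Foster, D. J. and Rakhlin, A. (2023). Representation learning with multi-step inverse kinematics: an efficient and optimal approach to rich-observation RL. \emph{ICML}.

\bibitem[Mhammedi et~al.(2024)]{MFR24}
Mhammedi, Z., Foster, D. J. and Rakhlin, A. (2024). The power of resets in online reinforcement learning. \emph{NeurIPS}.

\bibitem[Savitch(1970)]{Savitch}
Savitch, W. J. (1970). Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.} 4, 177--192.

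\bibitem[Weisz et~al.(2022)]{WSG}
Weisz, G., Szepesv\'ari, Cs. and Gy\"orgy, A. (2022). TensorPlan and the few actions lower bound for planning in MDPs under linear realizability of optimal value functions. \emph{ALT}. arXiv:2110.02195.

\bibitem[Xie et~al.(2023)]{Xie}
Xie, T., Foster, D. J., Bai, Y., Jiang, N. and Kakade, S. M. (2023). The role of coverage in online reinforcement learning. \emph{ICLR}.

\bibitem[Zanette and Wainwright(2022)]{ZW}
Zanette, A. and Wainwright, M. J. (2022). Bellman residual orthogonalization for offline reinforcement learning. \emph{NeurIPS}.

\end{thebibliography}

\end{document}
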